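\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Af}{Af}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Discriminants, leading terms and automorphisms]
{An elementary proof that the discriminant\\ controls automorphism groups}
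\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ceken-Palmieri-Wang-Zhang on
algebras with dominating discriminant, avoiding the structure theory of
algebraic groups, and we correct two points in its statement. We also
find the automorphism groups of their principal examples without using
a discriminant.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

The automorphisms of an infinite-dimensional algebra can seldom be
listed. Already $k[x,y,z]$ has wild ones, by the work of
Shestakov-Umirbaev \cite{SU}. Quantized algebras tend to be more rigid,
as was shown for parameters that are not roots of unity by Alev-Chamarie
\cite{AlC}, Yakimov \cite{Y} and others. At roots of unity these algebras
are finite over their centers, and Ceken-Palmieri-Wang-Zhang
\cite{CPWZ1, CPWZ2} discovered that their rigidity can be detected by the
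discriminant. The purpose of this paper is to simplify the proofs of
their results.

We begin with the basic example. Let $k$ be a field and let $W_n$ be the
algebra with generators $x_1,\dots,x_n$ and relations $x_ix_j+x_jx_i=1$
for $i\neq j$. One can permute the generators, or change all their signs
at once.

\begin{maintheorem}\cite[Theorem 1]{CPWZ1}
\label{thmA}
If $\ch k\neq 2$ and $n\geq 4$ is even, then
$\Aut(W_n)=S_n\times\{\pm1\}$.
\end{maintheorem}

The main theorem concerns the class $\Af$ of filtered algebras $A$ such
that $\gr A$ is a connected graded domain, $A$ is free of finite rank
over its center, and the discriminant is dominating
[Definition \ref{def1.2}].

\begin{maintheorem}\cite[Theorem 3]{CPWZ1}
\label{thmB}
Let $A$ be in $\Af$, with center $R$, and put $V=F_1A$.
\begin{enumerate}
\item
Each $g\in\Aut(A)$ is affine, that is, $g(V)=V$.
\item
Each $h\in\Aut(A[t])$ is triangular, that is, $h$ restricts to an
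automorphism of $A$ and $h(t)\in k^\times t+R$.
\item
If $\ch k=0$, then $A$ has no nonzero locally nilpotent derivation.
\item
$\Aut(A)$ is a Zariski closed subgroup of $GL(V)$. If $k$ is
algebraically closed of characteristic zero, there are an integer
$r\geq0$, a finite group $S$ and an exact sequence
\begin{equation}\label{star}\tag{*}
1\to (k^\times)^r\to \Aut(A)\to S\to 1 .
\end{equation}
\end{enumerate}
\end{maintheorem}

Part (4) departs from the wording of \cite{CPWZ1} in two places. There
\eqref{star} is asserted over every field of characteristic zero, and it
is rephrased as $\Aut(A)=S\ltimes(k^\times)^r$. Both of these assertions
are false [Examples \ref{ex4.1} and \ref{ex4.2}]. Over a field of
characteristic zero that is not algebraically closed, our proof still
gives \eqref{star} under a condition on eigenvalues, and that condition
is necessary for the identity component to be a split torus
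[Remark \ref{rem4.3}].

Our proof of Theorem \ref{thmA} applies as well to algebras that are not
finite over their centers. Write
$A_q=k\langle u,v\rangle/(vu-quv-1)$.

\begin{maintheorem}\cite[Theorem 4]{CPWZ1}, \cite[Theorem 2]{CPWZ2}
\label{thmC}
Let $B=A_{q_1}\otimes\cdots\otimes A_{q_m}$, where
$q_1,\dots,q_m\in k\setminus\{0,1\}$. Then parts \textup{(1,2,3)} of
Theorem \textup{\ref{thmB}} hold for $B$, and, over any field, $\Aut(B)$
is an algebraic group with an exact sequence \eqref{star} in which $r=m$.
\end{maintheorem}

All three theorems are derived from one property: the automorphisms of
$A[t]$ preserve $V$. For algebras in $\Af$ this takes one paragraph
[Lemma \ref{lem1.4}], and parts (1,2,3) of Theorem \ref{thmB} follow at
once. The ideas used up to that point (invariance of the discriminant,
giving $t$ degree two, and the automorphism $\exp(t\partial)$) come from
\cite[Sections 1--3]{CPWZ1}, and we have only shortened the argument.

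The proof of part (4) is different. In \cite[Lemma 3.4]{CPWZ1} it is
deduced from the theorem that a connected linear algebraic group with no
nontrivial unipotent element is a torus, which rests on the theory of
Borel subgroups \cite[Section 21]{Hu1}. We construct the torus by linear
algebra and compare two dimensions. The first step adapts the usual proof
that a toral Lie algebra is abelian \cite[Section 8.1]{Hu2}. A similar use
of the absence of locally nilpotent derivations is made for affine
varieties by Arzhantsev-Gaifullin \cite[Section 2]{AG}, following
Flenner-Zaidenberg.

The largest saving is in the examples. The earlier proofs of Theorem
\ref{thmA} known to us require the discriminant of $W_n$, a determinant
of size $2^n$. Its leading term is found in \cite[Section 4]{CPWZ1} (see
also \cite[Proposition 4.10]{CPWZ2}), and a closed formula is due to
Chan-Young-Zhang \cite{CYZ}. Theorem \ref{thmC} is proved in
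\cite[Section 5]{CPWZ2} by a discriminant computation and a reduction to
finite fields. Levitt-Yakimov \cite{LY} treat more general quantized Weyl
algebras at roots of unity, computing discriminants by Poisson geometry
and by quantum cluster algebras. We use no traces, determinants or
reduction modulo $p$ for these two theorems. We observe instead that
leading terms with different commutation rules cannot cancel
[Lemma \ref{lem3.1}]. The mechanism is the Dedekind-Artin proof of the
independence of characters, which is familiar from Clifford algebras and
quantum tori.

Section \ref{sec1} contains the definitions and the only step of the
proofs that involves the discriminant. Theorem \ref{thmB} is proved in
Section \ref{sec2}, and Theorems \ref{thmA} and \ref{thmC} in Section
\ref{sec3}. Section \ref{sec4} explains the corrections to part (4).

\section{Dominating discriminants and automorphisms}
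\label{sec1}

Throughout, $k$ is a field and $A$ is a $k$-algebra with center $R$,
generated by elements $x_1,\dots,x_n$ that are linearly independent
modulo $k$. Put $V=k+\sum_i kx_i$, and filter $A$ by $F_0A=k$ and
$F_mA=V^m$. We always assume that $\gr A$ is a domain.

Extend the filtration to $A[t]$ by setting $\deg t=2$, so that
\[
F_1(A[t])=V .
\]
The ring $\gr(A[t])=(\gr A)[t]$ is a connected graded domain. Thus, if
$\bar u$ denotes the leading term of a nonzero $u\in A[t]$, then
$\overline{uv}=\bar u\bar v$ and $\deg uv=\deg u+\deg v$. In particular
the units of $A[t]$ are the nonzero scalars. The center of $A[t]$ is
$R[t]$.

\begin{definition}
\label{def1.1}
Suppose that $A$ has an $R$-basis $b_1,\dots,b_w$, and let $\tr(a)\in R$
be the trace of left multiplication by $a$. The \emph{discriminant} of
$A$ is $d=\det(\tr(b_ib_j))$.
\end{definition}

A change of basis with matrix $P$ multiplies $d$ by the unit
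$(\det P)^2$, so $d$ is well defined up to a nonzero scalar. The same
applies to $A[t]$ over $R[t]$.

\begin{definition}\cite[Definitions 2.1(2) and 2.4]{CPWZ1}
\label{def1.2}
\begin{enumerate}
\item
A nonzero $f\in A$ is \emph{dominating} if the following holds whenever
$T$ is a filtered PI algebra with $\gr T$ a connected graded domain and
$y_1,\dots,y_n\in T$ are linearly independent modulo $k$. For some lift
$\tilde f$ of $f$ to the free algebra on $x_1,\dots,x_n$, either
$\tilde f(y_1,\dots,y_n)=0$, or
\[
\deg\tilde f(y_1,\dots,y_n)\geq\deg f,
\]
with strict inequality if some $y_i$ has degree greater than $1$.
\item
$A$ is in $\Af$ if it is free of finite rank over $R$ and its
discriminant is dominating.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def1.3}
We call $A$ \emph{stably affine} if $h(V)=V$ for all $h\in\Aut(A[t])$.
\end{definition}

Since $V$ is finite-dimensional, either inclusion between $h(V)$ and $V$
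suffices.

\begin{lemma}
\label{lem1.4}
Every algebra in $\Af$ is stably affine.
\end{lemma}

\begin{proof}
An $R$-basis $\{b_i\}$ of $A$ is an $R[t]$-basis of $A[t]$, with the same
discriminant $d$. In particular $A[t]$ embeds in a matrix ring over
$R[t]$ and is PI. An automorphism $h$ of $A[t]$ preserves the center, so
$\{h(b_i)\}$ is another basis. Its structure constants are the images
under $h$ of those of $\{b_i\}$, so its discriminant is $h(d)$. Hence
$h(d)\in k^\times d$. Now take $T=A[t]$ and $y_i=h(x_i)$ in Definition
\ref{def1.2}(1). For every lift $\tilde d$, the element
$\tilde d(y_1,\dots,y_n)=h(d)$ is nonzero and has the same degree as $d$.
Therefore every $y_i$ lies in $F_1(A[t])=V$.
\end{proof}

\section{Consequences}
\label{sec2}

In this section we prove Theorem \ref{thmB}. Neither proposition requires
$A$ to be finite over its center.

\begin{proposition}
\label{pro2.1}
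If $A$ is stably affine, then parts \textup{(1,2,3)} of Theorem
\textup{\ref{thmB}} hold for $A$.
\end{proposition}

\begin{proof}
(1) Extend $g$ to $A[t]$ by $g(t)=t$.

(2) Since $V$ generates $A$, we have $h(A)=A$. Taking the centers of $A$
and $A[t]$ gives $h(R)=R$ and $R[h(t)]=R[t]$. So $t=P(h(t))$ for a
polynomial $P$ over the commutative domain $R$. Comparing top
coefficients shows that $h(t)$ is linear in $t$, and that the coefficient
of $t$ lies in $R^\times=k^\times$.

(3) Extend a locally nilpotent derivation $\partial$ to $A[t]$ by
$\partial(t)=0$. Then $\exp(t\partial)$ is an automorphism of $A[t]$, and
it sends $a\in A$ to $a+\partial(a)t+\frac12\partial^2(a)t^2+\cdots$. By
(2) this element is in $A$, so $\partial(a)=0$.
\end{proof}

For part (4) we need two facts about a linear algebraic group $G$ over an
algebraically closed field. The identity component $G^\circ$ is an
irreducible normal subgroup of finite index, and $\dim G^\circ$ is at most
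the dimension of the tangent space at $1$
\cite[Sections 7.3 and 5.2]{Hu1}.

Let $L$ be the Lie algebra of derivations $\delta$ of $A$ with
$\delta(V)\subset V$. Restriction embeds $L$ in $\End(V)$.

\begin{proposition}
\label{pro2.2}
If $A$ is stably affine, then part \textup{(4)} of Theorem
\textup{\ref{thmB}} holds for $A$, with $r=\dim L$.
\end{proposition}

\begin{proof}
An element $\gamma\in GL(V)$ extends to an endomorphism of $A$ exactly
when
\begin{equation}\label{eq2.2.1}
\gamma(1)=1\quad\text{and}\quad
\rho(\gamma(x_1),\dots,\gamma(x_n))=0
\quad\text{for every relation $\rho$ of $A$.}
\end{equation}
The extension maps each finite-dimensional space $V^m$ onto itself, so it
is bijective. By Proposition \ref{pro2.1}, $G:=\Aut(A)$ is therefore the
subgroup of $GL(V)$ defined by the polynomial equations \eqref{eq2.2.1}.

Now let $k$ be algebraically closed of characteristic zero. By
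Proposition \ref{pro2.1}, the locally nilpotent derivations of $A$ vanish.

\emph{Step 1: the elements of $L$ are diagonalizable and commute.}
Let $\delta\in L$. It preserves each $V^m$, so $A$ is the direct sum of
its generalized eigenspaces $A^\alpha$. The Leibniz formula
\[
(\delta-\alpha-\beta)^N(ab)=\sum_{i=0}^N\binom Ni
(\delta-\alpha)^i(a)\,(\delta-\beta)^{N-i}(b)
\]
gives $A^\alpha A^\beta\subset A^{\alpha+\beta}$, so the map $\delta'$
acting on $A^\alpha$ by the scalar $\alpha$ is a derivation. As
$\delta-\delta'$ is locally nilpotent, $\delta=\delta'$.

It follows that $\ad\delta$ is diagonalizable on $\End(V)$, hence on $L$.
Suppose that $\eta\in L$ and $[\delta,\eta]=\alpha\eta$ with
$\alpha\neq0$. Then $\eta^N(A^\beta)\subset A^{\beta+N\alpha}$, so $\eta$
is nilpotent on $V$. By the Leibniz formula it is locally nilpotent on
$A$, so $\eta=0$. Thus $[\delta,L]=0$.

\emph{Step 2: the torus.}
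By Step 1, the common eigenspaces of $L$ form a grading
$A=\bigoplus_{\lambda\in\Lambda}A_\lambda$, where $\Lambda$ is the
subgroup of the dual space $L^*$ generated by the weights of $V$. This
group is finitely generated and torsion-free, say $\Lambda\cong\Z^r$. It
spans $L^*$ because $L$ acts faithfully on $V$, so $\dim L\leq r$. Let
\[
\TT=\Hom(\Lambda,k^\times)\cong(k^\times)^r,
\]
and let $\phi\in\TT$ act on $A_\lambda$ by the scalar $\phi(\lambda)$.
Since the weights of $V$ generate $\Lambda$, this embeds $\TT$ as a closed
connected subgroup of $G$.

\emph{Step 3: dimensions.}
If $\delta\in\End(V)$ is tangent to $G$ at $1$, then $1+\epsilon\delta$
satisfies \eqref{eq2.2.1} modulo $\epsilon^2$. So it extends to a
homomorphism $A\to A[\epsilon]/(\epsilon^2)$. The coefficient of
$\epsilon$ in this homomorphism is a derivation extending $\delta$, and
hence $\delta\in L$. Consequently
\[
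\dim G^\circ\leq\dim L\leq r=\dim\TT .
\]
Since $\TT$ is closed in the irreducible variety $G^\circ$, we get
$\TT=G^\circ$ and $r=\dim L$. Take $S=G/G^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Combine Lemma \ref{lem1.4} with Propositions \ref{pro2.1} and
\ref{pro2.2}.
\end{proof}

\section{Two families of examples}
\label{sec3}

We now show directly that the algebras in Theorems \ref{thmA} and
\ref{thmC} are stably affine. In this section we assume that
\[
x_ix_j-p_{ij}x_jx_i\in k\quad\text{for all $i,j$},
\]
where $p_{ij}\in k^\times$ and $p_{ii}=p_{ij}p_{ji}=1$, and that the
monomials $x^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$, $\nu\in\N^n$, form a
$k$-basis of $A$. Then $\gr A$ is a skew polynomial ring, so it is a
domain. Let $e_1,\dots,e_n$ be the unit vectors in $\N^n$, and define
\[
\chi:\N^n\to(k^\times)^n,\qquad \chi(\nu)_i=\prod_j p_{ij}^{\nu_j}.
\]

\begin{lemma}
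\label{lem3.1}
Let $E\subset\N^n$ contain $0,e_1,\dots,e_n$. If
$A=\sum_{\nu\in E}Rx^\nu$ and $\chi$ is injective on $E$, then $A$ is
stably affine.
\end{lemma}

\begin{proof}
Let $h\in\Aut(A[t])$ and $y_i=h(x_i)$. Then $\deg y_i\geq1$, so the
relations give $\bar y_i\bar y_j=p_{ij}\bar y_j\bar y_i$. Say that a
nonzero $u\in\gr(A[t])$ has \emph{type} $c\in(k^\times)^n$ if
$\bar y_iu=c_iu\bar y_i$ for all $i$. For $0\neq z\in R[t]$, the leading
term of $zy^\nu$ has type $\chi(\nu)$.

We claim that elements of distinct types are linearly independent. If
not, take a shortest relation $u_1+\dots+u_s=0$, where the $u_l$ have
distinct types $c^{(l)}$. Then $s\geq2$, and $c^{(1)}_i\neq c^{(2)}_i$ for
some $i$. Multiplying by $\bar y_i$ on the left and cancelling it on the
right gives $\sum_l c^{(l)}_iu_l=0$. Eliminating $u_1$ leaves a shorter
nontrivial relation, which proves the claim.

Applying $h$ to the hypothesis, we can write any $v\in V$ as a finite sum
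\[
v=\sum_{\nu\in E}z_\nu y^\nu,\qquad z_\nu\in R[t].
\]
By the claim, the leading terms of the summands of highest degree do not
cancel. So every nonzero summand has degree at most $1$. Each summand
with $\nu\neq0$ is therefore a scalar multiple of some $y_i$, and $z_0$ is
a central element of $V$. If $z_0$ were not a scalar, then
$\bar z_0,\bar x_1,\dots,\bar x_n$ would be linearly dependent, contrary
to the claim for the identity automorphism. Thus $V\subset h(V)$.
\end{proof}

The affine automorphisms are found by comparing coefficients, much as in
\cite[Lemma 4.3]{CPWZ1}.

\begin{lemma}
\label{lem3.2}
Let $g\in\Aut(A)$ be affine. Write $g(x_i)=c_i+\ell_i$, with $c_i\in k$
and $\ell_i=\sum_s m_{is}x_s\neq0$, and put $I_i=\{s\mid m_{is}\neq0\}$.
If $p_{ij}\neq1$, then $I_i\cap I_j=\emptyset$, $c_i=c_j=0$, and
$p_{ss'}=p_{ij}$ for all $s\in I_i$ and $s'\in I_j$.
\end{lemma}

\begin{proof}
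Expand the scalar $g(x_i)g(x_j)-p_{ij}g(x_j)g(x_i)$ in the monomial
basis. The coefficient of $x_s^2$ is $(1-p_{ij})m_{is}m_{js}$, so $I_i$
and $I_j$ are disjoint. The linear part is
$(1-p_{ij})(c_j\ell_i+c_i\ell_j)$, so $c_i=c_j=0$. For $s\in I_i$ and
$s'\in I_j$, the terms involving both $x_s$ and $x_{s'}$ add up, modulo
$k$, to $m_{is}m_{js'}(p_{ss'}-p_{ij})x_{s'}x_s$. Hence $p_{ss'}=p_{ij}$.
\end{proof}

Given scalars $a_{ij}=a_{ji}$ for $i\neq j$, let $W_n(a)$ be the algebra
with generators $x_1,\dots,x_n$ and relations $x_ix_j+x_jx_i=a_{ij}$. It
is called $V_n(\mathcal A)$ in \cite{CPWZ1}. The monomials $x^\nu$ form a
basis by the diamond lemma \cite{Be}: the only ambiguities are the words
$x_lx_jx_i$ with $i<j<l$, and both ways of reducing such a word give
$-x_ix_jx_l+a_{jl}x_i-a_{il}x_j+a_{ij}x_l$.

\begin{theorem}
\label{thm3.3}
Let $n\geq 2$ be even and $\ch k\neq2$. Then $W_n(a)$ is stably affine.
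Its automorphisms are the maps $x_i\mapsto r_ix_{\sigma(i)}$, where
$\sigma\in S_n$, $r_i\in k^\times$ and
$r_ir_ja_{\sigma(i)\sigma(j)}=a_{ij}$ for all $i\neq j$.
\end{theorem}

\begin{proof}
Here $p_{ij}=-1$ for $i\neq j$. Since
$[x_i^2,x_j]=[x_i,x_ix_j+x_jx_i]=0$, each $x_i^2$ is central, and the
monomials with exponents in $E=\{0,1\}^n$ span $W_n(a)$ over its center.
As $n$ is even,
\[
\chi(\nu)_i=(-1)^{|\nu|-\nu_i}\quad\text{and}\quad
\prod_i\chi(\nu)_i=(-1)^{(n-1)|\nu|}=(-1)^{|\nu|},
\]
where $|\nu|=\sum_i\nu_i$. So $\chi(\nu)$ determines the parity of every
$\nu_i$, and Lemma \ref{lem3.1} applies. In particular every automorphism
$g$ is affine. By Lemma \ref{lem3.2}, the $c_i$ vanish and the $n$
nonempty sets $I_i\subset\{1,\dots,n\}$ are disjoint. Hence
$g(x_i)=r_ix_{\sigma(i)}$. Such a map respects the relations exactly when
$r_ir_ja_{\sigma(i)\sigma(j)}=a_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
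When all $a_{ij}=1$, the condition in Theorem \ref{thm3.3} is $r_ir_j=1$
for $i\neq j$. As $n\geq3$, this means $r_1=\dots=r_n=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take for $x_1,\dots,x_{2m}$ the generators $u_1,v_1,\dots,u_m,v_m$ of the
tensor factors. The relation of $A_q$ has no ambiguities, so the ordered
monomials form a basis of each factor, and hence of $B$. In $A_q$,
induction on $N$ gives
\[
vu^N=q^Nu^Nv+\frac{1-q^N}{1-q}\,u^{N-1},\qquad
v^Nu=q^Nuv^N+\frac{1-q^N}{1-q}\,v^{N-1}.
\]
Let $N_s\in\{2,3,\dots,\infty\}$ be the multiplicative order of $q_s$. If
it is finite, then $u_s^{N_s}$ and $v_s^{N_s}$ are central. So $B$ is
spanned over its center by the monomials $\prod_su_s^{a_s}v_s^{b_s}$ with
$0\leq a_s,b_s<N_s$. The corresponding values of $\chi$ are
$(q_1^{-b_1},q_1^{a_1},\dots,q_m^{-b_m},q_m^{a_m})$, and these are
distinct. By Lemma \ref{lem3.1}, $B$ is stably affine. Propositions
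\ref{pro2.1} and \ref{pro2.2} give parts (1,2,3) and show that $\Aut(B)$
is an algebraic group.

We have $p_{ij}\neq1$ exactly when $\{x_i,x_j\}=\{u_s,v_s\}$ for some
$s$, so for each $i$ there is just one such $j$. By Lemma \ref{lem3.2},
all $c_i$ vanish and every $I_i$ has one element. Thus $\Aut(B)$ permutes
the $2m$ lines $kx_i$. The kernel of this action consists of the maps
$u_s\mapsto\lambda_su_s$, $v_s\mapsto\lambda_s^{-1}v_s$ with
$(\lambda_s)\in(k^\times)^m$, which gives \eqref{star}.
\end{proof}

\section{Comments and examples}
\label{sec4}

This section justifies the form of Theorem \ref{thmB}(4), and none of it
is used above. Both examples rely on the following observation: a
subgroup in which every element is an $m$th power, for every $m\geq1$,
lies in each normal subgroup of finite index.

The first example shows that \eqref{star} can fail if $k$ is not
algebraically closed.

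\begin{example}
\label{ex4.1}
Let $k=\mathbb R$, let $\mathbb H$ be the quaternions, and let
$A=\mathbb R+s\mathbb H[s]\subset\mathbb H[s]$. This is a connected
graded domain, generated in degree one by
\[
x_1=s,\quad x_2=\mathbf is,\quad x_3=\mathbf js,\quad
x_4=\mathbf{ij}s .
\]
It is free over its center $\mathbb R[s]$ with basis $1,x_2,x_3,x_4$, and
\[
d=\det\diag(4,-4s^2,-4s^2,-4s^2)=-256s^6=256\,x_1^3x_2x_3x_4 .
\]
In the setting of Definition \ref{def1.2}(1), the degree of
$y_1^3y_2y_3y_4$ is at least $6$, with equality only if every $y_i$ has
degree $1$. So $A$ is in $\Af$. Conjugation by nonzero quaternions embeds
$SO(3)$ in $\Aut(A)$. Every normal subgroup of finite index in $\Aut(A)$
contains $SO(3)$, and so is not abelian. Hence there is no sequence
\eqref{star}, even of abstract groups.
\end{example}

The second example shows that \eqref{star} need not split.

\begin{example}
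\label{ex4.2}
Let $k=\mathbb C$ and $A=W_4(a)$, where
\[
a_{12}=a_{34}=0,\qquad a_{13}=a_{14}=a_{23}=1,\qquad a_{24}=-1 .
\]
By \cite[Theorem 4.9(3)]{CPWZ1}, every $W_n(a)$ with $n$ even and
$\ch k\neq2$ is in $\Af$. By Theorem \ref{thm3.3}, the kernel of
$\Aut(A)\to S_4$ is
\[
\TT=\{\diag(\lambda,\lambda,\lambda^{-1},\lambda^{-1})\mid
\lambda\in k^\times\}.
\]
By the observation above, this is the subgroup $(k^\times)^r$ in any
sequence \eqref{star}. The automorphisms
\begin{align*}
g&:(x_1,x_2,x_3,x_4)\mapsto(x_2,x_1,x_3,-x_4),\\
h&:(x_1,x_2,x_3,x_4)\mapsto(x_1,-x_2,x_4,x_3)
\end{align*}
centralize $\TT$, and their commutator is $-1\in\TT$. A complement to
$\TT$ would contain an element of $g\TT$ and an element of $h\TT$. It
would then contain their commutator $-1$, which is impossible.
\end{example}

\begin{remark}
\label{rem4.3}
Let $k$ be any field of characteristic zero and let $A$ be stably affine.
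Suppose that the eigenvalues on $V$ of every $\delta\in L$ lie in $k$. The
same is then true on $V^m$, which is a quotient of $V^{\otimes m}$, and
Steps 1 and 2 of Proposition \ref{pro2.2} go through unchanged. Step 3
applies to the group of solutions of \eqref{eq2.2.1} over $\bar k$, whose
tangent space lies in $L\otimes\bar k$. It shows that the identity
component of that group is $\Hom(\Lambda,\bar k^\times)$. Intersecting
with $GL(V)$ gives \eqref{star} over $k$.

Conversely, $L$ is the Lie algebra of the group scheme defined by
\eqref{eq2.2.1}. If the identity component of this group scheme is a
split torus, then $L$ is diagonalizable over $k$. So the condition on
eigenvalues is also necessary.
\end{remark}

\begin{thebibliography}{CPWZ2}

\bibitem[AlC]{AlC}
J. Alev and M. Chamarie,
\emph{D\'erivations et automorphismes de quelques alg\`ebres quantiques},
Comm. Algebra \textbf{20} (1992), 1787--1802.

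\bibitem[AG]{AG}
I. Arzhantsev and S. Gaifullin,
\emph{The automorphism group of a rigid affine variety},
Math. Nachr. \textbf{290} (2017), 662--671; arXiv:1607.03472.

\bibitem[Be]{Be}
G. M. Bergman,
\emph{The diamond lemma for ring theory},
Adv. Math. \textbf{29} (1978), 178--218.

\bibitem[CPWZ1]{CPWZ1}
S. Ceken, J. H. Palmieri, Y.-H. Wang and J. J. Zhang,
\emph{The discriminant controls automorphism groups of noncommutative
algebras}, Adv. Math. \textbf{269} (2015), 551--584. Statements are
quoted from arXiv:1401.0793.

\bibitem[CPWZ2]{CPWZ2}
S. Ceken, J. H. Palmieri, Y.-H. Wang and J. J. Zhang,
\emph{The discriminant criterion and automorphism groups of quantized
algebras}, Adv. Math. \textbf{286} (2016), 754--801; arXiv:1402.6625.

\bibitem[CYZ]{CYZ}
K. Chan, A. A. Young and J. J. Zhang,
\emph{Discriminant formulas and applications},
Algebra Number Theory \textbf{10} (2016), 557--596; arXiv:1503.06327.

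\bibitem[Hu1]{Hu1}
J. E. Humphreys,
\emph{Linear algebraic groups},
Graduate Texts in Mathematics 21, Springer, 1975.

\bibitem[Hu2]{Hu2}
J. E. Humphreys,
\emph{Introduction to Lie algebras and representation theory},
Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[LY]{LY}
J. Levitt and M. Yakimov,
\emph{Quantized Weyl algebras at roots of unity},
Israel J. Math. \textbf{225} (2018), 681--719; arXiv:1606.02121.

\bibitem[SU]{SU}
I. P. Shestakov and U. U. Umirbaev,
\emph{The tame and the wild automorphisms of polynomial rings in three
variables}, J. Amer. Math. Soc. \textbf{17} (2004), 197--227.

\bibitem[Y]{Y}
M. Yakimov,
\emph{Rigidity of quantum tori and the Andruskiewitsch-Dumas conjecture},
Selecta Math. (N.S.) \textbf{20} (2014), 421--464.

\end{thebibliography}

\end{document}
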